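\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\intr}{int}

\title[Non-injective limits of Sobolev homeomorphisms]{A short construction of non-injective limits of Sobolev homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a weak limit of homeomorphisms in $W^{1,p}(\Omega,\rn)$. Bouchala, Hencl and Molchanova proved that for $p>n-1$ almost every point has at most one preimage and almost every point has a one-point topological image. For $p=n-1\geq2$ they constructed two strong limits, one collapsing arcs to the points of a set of positive measure and one opening such points into arcs. We give short self-contained proofs of these results. Both examples come from one sequence of bilipschitz mappings: the first is its limit and the second is the limit of its inverses.
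\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\rn$ be open and think of $f\colon\Omega\to\rn$ as a deformation of an elastic body. Two pieces of matter cannot occupy the same place, so a reasonable model has to guarantee some form of injectivity of $f$.

Ball \cite{Ball} found conditions on the energy and on the boundary values which force $f$ to be a homeomorphism. Ciarlet and Ne\v{c}as \cite{CN} obtained injectivity almost everywhere (a.e.) from the conditions $J_f>0$ a.e.\ and $\int_\Omega J_f\leq|f(\Omega)|$. To allow for cavitation, M\"uller and Spector \cite{MS} introduced the (INV) condition, building on the work of \v{S}ver\'ak \cite{Sv}. It says that the image of almost every sphere separates the image of its inside from the image of its outside. For $p>n-1$ it is stable under weak convergence in $W^{1,p}$, so it holds for weak limits of homeomorphisms.

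In the plane these limits were described by Iwaniec and Onninen \cite{IO} and by De Philippis and Pratelli \cite{DPP}. In higher dimensions Bouchala, Hencl and Molchanova \cite{BHM} showed that their behavior changes abruptly at $p=n-1$. The positive results of \cite{BHM} were later carried over to fractional Sobolev spaces, see \cite{SS,HLMZ}, and injectivity off a null set of the domain was proved in \cite{BHZ} for a larger range of exponents. As far as we know, the counterexamples of \cite{BHM} have not been obtained in any other way.

The purpose of this paper is to give simpler proofs of the two main theorems of \cite{BHM}. We write $Q=[-1,1]^n$. By an \emph{arc} (a continuum in the terminology of \cite{BHM}) we mean a one-to-one continuous image of $[0,1]$. The positive statements assume that
\begin{equation}\label{range}
n\geq3\ \text{ and }\ p>n-1,\qquad\text{or}\qquad n=2\ \text{ and }\ p\geq1.
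\end{equation}
The first theorem concerns injectivity in the image.

\begin{thm}\label{first}
\textup{(a)} Assume \eqref{range} and let $f$ be a weak limit in $W^{1,p}(\Omega,\rn)$ of homeomorphisms $f_k$. Then there are a precise representative $\hat f$ of $f$ and a set $N_1\subset\rn$ of $\sigma$-finite $\cH^{n-1}$-measure such that each point of $\hat f(\Omega)\setminus N_1$ has exactly one preimage under $\hat f$.

\textup{(b)} Let $n\geq3$. There are bilipschitz homeomorphisms $f_k\colon Q\to Q$, equal to the identity on $\partial Q$, which converge strongly in $W^{1,n-1}$ to a continuous mapping $f\colon Q\to Q$ with $J_f>0$ a.e., and there is a compact set $C\subset Q$ with $|C|>0$ such that $f^{-1}(y)$ is an arc for every $y\in C$.
\end{thm}

The second theorem concerns injectivity in the domain. The topological image $f^T(x)$ is defined in Section~\ref{ss:degree}.

\begin{thm}\label{second}
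\textup{(a)} Under the assumptions of Theorem~\ref{first}\,\textup{(a)}, the set $f^T(x)$ is a single point for every $x\in\Omega\setminus N_2$, where $\cH^{n-p}(N_2)=0$ if $p<n$ and $N_2=\emptyset$ if $p\geq n$. If in addition $J_f>0$ a.e., then $f$ is one-to-one outside a set $N_3$ of measure zero.

\textup{(b)} Let $n\geq3$. There are bilipschitz homeomorphisms $\tilde f_k\colon Q\to Q$, equal to the identity on $\partial Q$, which converge strongly in $W^{1,n-1}$ to a quasicontinuous mapping $\tilde f\colon Q\to Q$ with $J_{\tilde f}>0$ a.e. This mapping is one-to-one on the whole of $Q$ but not onto. There are a continuous $w\colon Q\to Q$ with $w(\tilde f(x))=x$ for all $x\in Q$ and a compact set $C\subset Q$ with $|C|>0$ such that $w^{-1}(x)$ is an arc for every $x\in C$.

In fact, one can take $\tilde f_k=f_k^{-1}$ and $w=f$, with $f_k$, $f$ and $C$ from Theorem~\ref{first}\,\textup{(b)}.
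\end{thm}

Apart from the last sentence and the slightly more precise bounds for $N_1$ and $N_2$, these statements are due to \cite{BHM}. The difficulty lies in the counterexamples. In \cite{BHM} a Cantor set of positive measure is mapped onto a null Cantor set, which is rearranged into a tower by a theorem from \cite{GHT}. A tentacle is attached to each cube of the tower, bent so as to lie in the tentacle of the previous generation, and then squeezed. The derivatives of all these mappings are estimated, and the work is repeated with stretching in place of squeezing for the second example.

We keep the basic idea of \cite{BHM}: points have zero capacity in $W^{1,n-1}(\R^{n-1})$, so a thin tentacle can be squeezed at an arbitrarily small cost. (Capacity is used in a similar way to grow tentacles towards a Cantor set in \cite{HZ}.) We also conjugate by a homeomorphism $\Phi$ between two Cantor sets, as is done in the second example of \cite{BHM}. The simplification comes from two changes.

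First, we put the small Cantor set $K$ in a hyperplane and make it so thin that it has zero capacity there. The tentacles are then just the parallel segments $\{z\}\times[0,2]$, $z\in K$. No tower and no bending are needed, and one cut-off function handles all of them at once.

Second, at the $k$-th step we move only points whose distance from the hyperplane is at least $2^{-k}$. There $\Phi$ is bilipschitz, and the constant does not matter, because the cut-off function is chosen afterwards. So we never estimate $D\Phi$, and we do not even need $\Phi$ to be a Sobolev mapping. This argument does not distinguish between a mapping and its inverse, so it gives both examples together.

For the positive statements we use the method of good spheres from \cite{Sv,MS}; see also \cite{BHM,SS,HLMZ}. We claim no new idea there, but we reduce everything to one short lemma and do not quote the theory of (INV) mappings. Only textbook facts about Sobolev functions and the degree are used without proof.

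\section{Preliminaries}

We write $B(a,r)$ for an open ball and $S(a,r)$ for its boundary. The letter $c$ denotes constants depending only on $n$ and $p$, unless other dependence is shown. We take $p<\infty$; the proofs in Section~\ref{s:positive} are local, so the case $p=\infty$ follows by using any finite $p>n$.

\subsection{Lebesgue points and precise representatives}\label{ss:sobolev}

For $f\in W^{1,p}(\Omega,\rn)$ let $f^*(x)$ be the limit of the averages of $f$ over $B(x,r)$ as $r\to0$ if it exists, and $0$ otherwise. A \emph{precise representative} of $f$ is a mapping that agrees with $f^*$ outside a set of $p$-capacity zero. The following facts are standard, see \cite{EG,Z}.
\begin{enumerate}[(S1)]
\item The mapping $f^*$ is $p$-quasicontinuous, and the points which are not Lebesgue points of $f^*$ form a set of $p$-capacity zero. Under \eqref{range} this set is $\cH^1$-null.
\item We have $\rho^{p-n}\int_{B(x,\rho)}|Df|^p\to0$ as $\rho\to0$, for $\cH^{n-p}$-a.e.\ $x$ if $p<n$ and for every $x$ if $p\geq n$.
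\item Two Sobolev mappings have the same derivative a.e.\ on the set where they are equal. If $N\subset\rn$ is a null set, then $J_f=0$ a.e.\ on $f^{-1}(N)$, by the area formula.
\item (Morrey's inequality.) Assume \eqref{range}. Let $S$ be a sphere of radius $r$ and let $g\in W^{1,p}(S,\rn)$ be continuous, with tangential derivative $Dg$. If $\Delta\subset S$ is a cap of radius $\rho\leq r$, or if $\Delta=S$ and $\rho=r$, then
$$
(\diam g(\Delta))^p\leq c\,\rho^{p-n+1}\int_\Delta|Dg|^p\,d\cH^{n-1}.
$$
For $n=2$ and $p=1$ this is the fundamental theorem of calculus.
\end{enumerate}

\subsection{Degree and topological image}\label{ss:degree}

Let $B$ be a ball, $S=\partial B$, and let $g\colon S\to\rn$ be continuous. For $y\notin g(S)$ we denote by $\deg(g,S,y)$ the Brouwer degree at $y$ of any continuous extension of $g$ to $\overline B$. We need three of its properties, see \cite{FG}.
\begin{enumerate}[(D1)]
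\item The degree does not change under small perturbations of $y$ and uniformly small perturbations of $g$.
\item It vanishes if $y$ lies outside the convex hull $\conv g(S)$.
\item If $g$ is continuous and one-to-one on $\overline B$, then $\deg(g,S,y)\neq0$ if and only if $y\in g(B)$.
\end{enumerate}
As in \cite{MS,BHM}, we put
$$
E(g,B)=g(S)\cup\{y\notin g(S):\deg(g,S,y)\neq0\},\qquad
f^T(x)=\bigcap_{r\notin N_x}E(f^*,B(x,r)).
$$
Here $0<r<\dist(x,\partial\Omega)$, and $N_x$ is a null set of radii which contains the exceptional radii of Lemma~\ref{good} below. Our proof works for every such $N_x$.

\subsection{Mapping a thin Cantor set onto a fat one}

We write points of $\rn$ as $(z,t)\in\R^{n-1}\times\R$ and put $H=\{t=0\}$. A \emph{box} is a closed rectangular parallelepiped, and a \emph{homothety} is a mapping $x\mapsto\rho x+b$ with $\rho>0$. This subsection is a variant of Ponomarev's construction \cite{P}, see also \cite[Section 4.3]{HK}.

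\begin{lemma}\label{frame}
Let $A$ be a box and let $A',A''\subset\intr A$ be homothetic copies of $A$. Then there is a bilipschitz homeomorphism $\theta$ of $A$ which is the identity on $\partial A$ and maps $A'$ onto $A''$ by a homothety.
\end{lemma}

\begin{proof}
Write $A'=a'(A)$ and $A''=a''(A)$ with homotheties $a',a''$. Since $a'$ contracts $A$ into its interior, we have $a'(x)=x_0+\rho(x-x_0)$ with $x_0\in\intr A$ and $0<\rho<1$. Polar coordinates around $x_0$ show that $(x,s)\mapsto(1-s)x+sa'(x)$ is a bilipschitz mapping of $\partial A\times[0,1]$ onto $A\setminus\intr A'$. The same holds for $a''$ and $A''$. Define $\theta=a''\circ(a')^{-1}$ on $A'$, and
$$
\theta\bigl((1-s)x+sa'(x)\bigr)=(1-s)x+sa''(x)\quad\text{for }x\in\partial A,\ s\in[0,1].\qedhere
$$
\end{proof}

\begin{prop}\label{cantor}
Let $r_k=\exp(-4^k)$. There are a compact set $K\subset\R^{n-1}$ and a homeomorphism $\Phi$ of $\rn$ onto itself such that
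\begin{enumerate}[\upshape(i)]
\item for each $k\geq1$, the set $K$ is covered by $2^k$ closed balls of radius $r_k$ centered in $K$;
\item $\Phi$ is locally bilipschitz on $\rn\setminus H$;
\item the set $C:=\Phi(K\times\{0\})$ has positive measure.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a cube $P_0$ centered at the origin, with edge directions $e_1,\dots,e_n$, such that no $e_i$ is normal to $H$. All our boxes will have these edge directions. We construct bilipschitz homeomorphisms $\Phi_k$ of $\rn$ and families $\cP_k$ of $2^k$ disjoint boxes centered on $H$, such that $\Phi_k$ is a homothety on each box of $\cP_k$. We start with $\Phi_0=\mathrm{id}$ and $\cP_0=\{P_0\}$.

At step $k\geq1$ cut each box of $\cP_{k-1}$ into two equal halves by a hyperplane normal to $e_i$, where $i\equiv k \pmod n$. This hyperplane and $H$ are different and both contain the center of the box, so $H$ meets the interior of both halves. In each half $A$ we can therefore choose a homothetic copy $A'\subset\intr A$ of $A$ with center on $H$ and $\diam A'\leq r_k$. Let $A''$ be the concentric homothetic copy of $A$ with $|A''|=(1-3^{-k})|A|$. Let $\theta_k$ be the mapping from Lemma~\ref{frame} on each half $A$, and the identity elsewhere. Put $\Phi_k=\Phi_{k-1}\circ\theta_k$ and let $\cP_k$ consist of the boxes $A'$.

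Let $U_k$ be the union of the boxes in $\cP_k$. Since $\Phi_k(A')=\Phi_{k-1}(A'')$, the image boxes of step $k$ arise from those of step $k-1$ by halving and then removing the fraction $3^{-k}$ of the volume. Each direction is halved once in every $n$ steps, so the diameters of the image boxes tend to zero, while
$$
|\Phi_k(U_k)|=|P_0|\prod_{j=1}^k(1-3^{-j})\geq\tfrac12|P_0|.
$$
For $j\geq k$ we have $\Phi_j=\Phi_k$ outside $U_k$ and $\Phi_j(P)=\Phi_k(P)$ for $P\in\cP_k$. Hence both $\Phi_k$ and $\Phi_k^{-1}$ converge uniformly, and $\Phi=\lim\Phi_k$ is a homeomorphism. It equals $\Phi_k$ outside $U_k$, and so $\Phi(U_k)=\Phi_k(U_k)$.

The compact sets $U_k$ decrease and lie within distance $r_k$ of $H$, so their intersection has the form $K\times\{0\}$. It meets every box of $\cP_k$, which gives (i). Every point outside $H$ lies outside some $U_k$, which gives (ii). Finally $|C|=\lim|\Phi_k(U_k)|>0$.
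\end{proof}

\subsection{A family of piecewise linear functions}\label{ss:sigma}

For $s\in[0,1]$ define $\sigma_s\colon\R\to\R$ by
$$
\sigma_s(t)=
\begin{cases}
t&\text{if }t\leq s\text{ or }t\geq3,\\
s+\frac{s}{2-s}(t-s)&\text{if }s\leq t\leq2,\\
2s+(3-2s)(t-2)&\text{if }2\leq t\leq3.
\end{cases}
$$
Then $\sigma_1$ is the identity. The function $\sigma_0$ maps $[0,2]$ to $0$ and maps $\R\setminus[0,2]$ bijectively onto $\R\setminus\{0\}$. The function $(s,t)\mapsto\sigma_s(t)$ is Lipschitz on $[0,1]\times\R$, and its slope in $t$ is at least $s/2$. Consequently $\sigma_s$ is a homeomorphism for $s>0$, and $(s,t)\mapsto\sigma_s^{-1}(t)$ is Lipschitz on $[\delta,1]\times\R$ for each $\delta>0$.

\section{Non-injectivity in the image: the example in Theorem \ref{first}}\label{s:image}

Let $n\geq3$, take $K$, $\Phi$ and $C$ from Proposition~\ref{cantor}, and put
$$
V=\{z\in\R^{n-1}:\dist(z,K)\leq1\}.
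$$
After multiplying $\Phi$ by a small positive number we may assume that $\Phi(V\times[0,3])\subset\intr Q$. All the mappings $F_\lambda$ defined below are the identity outside $\Phi(V\times[0,3])$, so we may regard them as mappings of $\rn$ or of $Q$.

\subsection{Cut-off functions}

The next lemma says that $K$ has zero capacity. It is the only place where the exponent $n-1$ and the assumption $n\geq3$ are essential.

\begin{lemma}\label{cutoff}
For every $\eps>0$ there is a Lipschitz function $u\colon\R^{n-1}\to[0,1]$ such that $u=1$ on $K$, $u(z)=0$ if $\dist(z,K)\geq\eps$, and
$$
\int_{\{u>0\}}(1+|\nabla u|)^{n-1}\,dz\leq\eps.
$$
\end{lemma}

\begin{proof}
Let $v(z)=1$ for $|z|\leq r_k$, let $v(z)=0$ for $|z|\geq\sqrt{r_k}$, and let $v(z)=2\log|z|/\log r_k-1$ in between. In polar coordinates in $\R^{n-1}$,
$$
\int|\nabla v|^{n-1}\,dz=c\,4^{-k(n-1)}\int_{r_k}^{\sqrt{r_k}}\frac{d\rho}{\rho}\leq c\,4^{-k(n-2)}\leq c\,4^{-k}.
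$$
Put $u(z)=\max_iv(z-z_i)$, where $z_i\in K$ are the $2^k$ centers from Proposition~\ref{cantor}\,(i). Then $u=1$ on $K$, $u(z)=0$ if $\dist(z,K)\geq\sqrt{r_k}$, and the integral in the statement is at most $c\,2^k(r_k^{(n-1)/2}+4^{-k})$. It remains to take $k$ large.
\end{proof}

\subsection{Squeezing the segments over $K$}

For a continuous $\lambda\colon\R^{n-1}\to[0,1]$ with $\lambda=1$ outside $V$ we define
\begin{equation}\label{defF}
h_\lambda(z,t)=\bigl(z,\sigma_{\lambda(z)}(t)\bigr)\qquad\text{and}\qquad F_\lambda=\Phi\circ h_\lambda\circ\Phi^{-1}.
\end{equation}

\begin{lemma}\label{estimate}
Suppose moreover that $\lambda$ is Lipschitz and $\lambda\geq\delta>0$. Then $F_\lambda$ is a bilipschitz homeomorphism with $J_{F_\lambda}>0$ a.e., it is the identity outside $\Phi(V\times[\delta,3])$, and for every measurable $Y\subset V$
$$
\int_{\Phi(Y\times[\delta,3])}\bigl(1+|DF_\lambda|+|DF_\lambda^{-1}|\bigr)^{n-1}\leq M(\delta)\int_Y(1+|\nabla\lambda|)^{n-1}\,dz,
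$$
where $M(\delta)$ does not depend on $\lambda$ or $Y$.
\end{lemma}

\begin{proof}
We have $h_\lambda^{-1}(z,t)=(z,\sigma_{\lambda(z)}^{-1}(t))$. By Section~\ref{ss:sigma}, both $h_\lambda$ and $h_\lambda^{-1}$ are Lipschitz and
$$
|Dh_\lambda^{\pm1}(z,t)|\leq c(\delta)(1+|\nabla\lambda(z)|)\quad\text{a.e.}
$$
They are the identity outside $Z=V\times[\delta,3]$, and so they map $Z$ onto itself. The compact set $Z$ does not meet $H$. Hence $\Phi$ is bilipschitz on a neighborhood of $Z$, with a constant determined by $\Phi$ and $\delta$. It follows that $F_\lambda$ is bilipschitz, and the chain rule gives
$$
|DF_\lambda^{\pm1}(\Phi(z,t))|\leq c(\Phi,\delta)(1+|\nabla\lambda(z)|)\quad\text{for a.e.\ }(z,t)\in Z.
$$
The change of variables $x=\Phi(z,t)$ yields the estimate. Finally, the Jacobian of a bilipschitz homeomorphism of $\rn$ is either positive a.e.\ or negative a.e., and $F_\lambda$ is the identity outside $Q$.
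\end{proof}

\subsection{The example}

\begin{proof}[Proof of Theorem~\ref{first}\,\textup{(b)}]
Set
$$
\lambda_0=1,\qquad\lambda_k=\lambda_{k-1}-2^{-k}u_k,\qquad f_k=F_{\lambda_k},
$$
where $u_k$ is given by Lemma~\ref{cutoff} for a number $\eps_k\in(0,2^{-k}]$ which we choose below. Then $f_0$ is the identity, $2^{-k}\leq\lambda_k\leq\lambda_{k-1}$, and $\lambda_k=2^{-k}$ on $K$. By \eqref{defF},
\begin{equation}\label{same}
f_k=f_{k-1}\ \text{ and }\ f_k^{-1}=f_{k-1}^{-1}\quad\text{outside }W_k:=\Phi\bigl(\{u_k>0\}\times[2^{-k},3]\bigr).
\end{equation}
Apply Lemma~\ref{estimate} to both $\lambda_k$ and $\lambda_{k-1}$, with $\delta=2^{-k}$ and $Y=\{u_k>0\}$. Since $|\nabla\lambda_k|\leq\|\nabla\lambda_{k-1}\|_\infty+|\nabla u_k|$, we obtain
\begin{equation}\label{cauchy}
|W_k|+\int_Q|Df_k-Df_{k-1}|^{n-1}+\int_Q|Df_k^{-1}-Df_{k-1}^{-1}|^{n-1}\leq M_k\eps_k,
\end{equation}
where $M_k$ depends on $n$, $\Phi$, $k$ and $\lambda_{k-1}$, but not on $u_k$. We choose $\eps_k$ so small that
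\begin{equation}\label{choice}
M_k\eps_k\leq2^{-k}d_k^{\,n},\qquad\text{where }d_k=\min\bigl\{1,\dist\bigl(C,\Phi(V\times[2^{-k},3])\bigr)\bigr\}>0.
\end{equation}
(The factor $d_k^{\,n}$ is used only at the end of Section~\ref{s:domain}.) In particular, $Df_k$ and $Df_k^{-1}$ are Cauchy sequences in $L^{n-1}(Q)$.

The functions $\lambda_k$ converge uniformly to a continuous function $\lambda$. Hence $f_k$ converge uniformly, and therefore also strongly in $W^{1,n-1}$, to the continuous mapping $f:=F_\lambda$. By \eqref{same} we have $f=f_k$ outside $\bigcup_{j>k}W_j$, and this union has measure at most $2^{-k}$. Thus $J_f>0$ a.e.\ by (S3) and Lemma~\ref{estimate}.

If $z\notin K$, then $u_k(z)=0$ for all large $k$, so $\lambda(z)>0$ and $h_\lambda$ is a bijection of the line $\{z\}\times\R$. If $z\in K$, then $\lambda(z)=0$ and $h_\lambda$ acts on this line as $\sigma_0$. Consequently every point outside $C$ has exactly one preimage under $f$, while
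\begin{equation}\label{fibers}
f^{-1}(y)=\Phi(\{z\}\times[0,2])\quad\text{for }y=\Phi(z,0)\in C.
\end{equation}
This set is an arc, because $\Phi$ is a homeomorphism.
\end{proof}

\section{Non-injectivity in the domain: the example in Theorem \ref{second}}\label{s:domain}

No further construction is needed.

\begin{proof}[Proof of Theorem~\ref{second}\,\textup{(b)}]
Keep the notation of Section~\ref{s:image} and put $\tilde f_k=f_k^{-1}$ and $w=f$. Define $\tilde f(y)=y$ for $y\in C$, and let $\tilde f(y)$ be the unique point of $f^{-1}(y)$ for $y\notin C$. By \eqref{fibers} we have $w(\tilde f(y))=y$ for every $y$, so $\tilde f$ is one-to-one. Also by \eqref{fibers}, $\tilde f$ omits the set $\Phi(K\times(0,2])$, and $w^{-1}(y)$ is an arc for each $y\in C$.

Let $y\notin C$ and $y_k\to y$. Since $f$ is continuous and $f_k\to f$ uniformly, every cluster point $x$ of either of the bounded sequences $\tilde f(y_k)$ and $\tilde f_k(y)$ satisfies $f(x)=y$, that is, $x=\tilde f(y)$. Hence $\tilde f$ is continuous at $y$ and $\tilde f_k(y)\to\tilde f(y)$. On $C$ all the $\tilde f_k$ are the identity. So $\tilde f_k\to\tilde f$ pointwise and boundedly on $Q$, and the convergence is strong in $W^{1,n-1}$ because $D\tilde f_k$ is a Cauchy sequence in $L^{n-1}$. By \eqref{same} we have $\tilde f=\tilde f_k$ outside $\bigcup_{j>k}W_j$, and we get $J_{\tilde f}>0$ a.e.\ as before.

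It remains to prove quasicontinuity. By (S1) it is enough to check that $\tilde f=\tilde f^*$ everywhere. Outside $C$ this follows from continuity. Let $y\in C$. The ball $B(y,r)$ can meet $W_k$ only if $d_k<r$, so \eqref{cauchy} and \eqref{choice} give
$$
\Bigl|B(y,r)\cap\bigcup_kW_k\Bigr|\leq r^n\sum_{k:\,d_k<r}2^{-k}=o(r^n)\quad\text{as }r\to0.
$$
Since $\tilde f$ is bounded on $Q$ and is the identity outside $\bigcup_kW_k$, we conclude that $\tilde f^*(y)=y=\tilde f(y)$.
\end{proof}

\section{The positive statements}\label{s:positive}

Assume \eqref{range} and let the homeomorphisms $f_k$ converge to $f=f^*$ weakly in $W^{1,p}(\Omega,\rn)$. By the Rellich theorem we may pass to a subsequence so that
$$
G=\{x\in\Omega:f_k(x)\to f(x)\}
$$
has full measure in $\Omega$. We call a ball $B\Subset\Omega$ with boundary $S$ \emph{good} if
\begin{enumerate}[(1)]
\item $f|_S$ is continuous and belongs to $W^{1,p}(S,\rn)$, its tangential derivative is bounded pointwise by $|Df|$, and $\int_S|Df|^p<\infty$;
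\item some subsequence of $f_k$ converges to $f$ uniformly on $S$.
\end{enumerate}
The following lemma is well known, cf.\ \cite[Lemma 2.9]{MS}. We include the proof, which also covers $p=1$.

\begin{lemma}\label{good}
For every $a\in\Omega$, the ball $B(a,r)$ is good for a.e.\ $r\in(0,\dist(a,\partial\Omega))$.
\end{lemma}

\begin{proof}
Fix $B(a,R)\Subset\Omega$ and write $S=S(a,r)$ for $r<R$. By Fubini's theorem, a suitable sequence of mollifications of $f$ converges in $W^{1,p}(S)$, and hence uniformly on $S$, for a.e.\ $r$. The mollifications converge to $f$ at its Lebesgue points, and by (S1) almost every $S$ consists of such points. This proves (1), and the same argument applies to each $f_k$.

There is an increasing function $\Theta\geq0$ with $\Theta(t)/t\to\infty$ as $t\to\infty$ such that $\sup_k\int_{B(a,R)}\Theta(|Df_k|)<\infty$. For $p>1$ we take $\Theta(t)=t^p$, and for $p=1$ we use the theorems of Dunford--Pettis and de la Vall\'ee Poussin. By Fatou's lemma, for a.e.\ $r$ the integrals $\int_S\Theta(|Df_k|)$ are bounded along a subsequence. This subsequence is equicontinuous on $S$ by (S4); for $p=1$ we use here that its derivatives are uniformly integrable on $S$. It converges to the continuous mapping $f|_S$ on $G\cap S$, which is dense in $S$ for a.e.\ $r$. So it converges uniformly.
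\end{proof}

Both positive statements follow from the next lemma, which is a form of the (INV) condition valid at every point.

\begin{lemma}\label{inv}
There is a precise representative $\hat f$ of $f$ with the following property. If $B$ is a good ball, $S=\partial B$, $x\in\Omega\setminus S$ and $\hat f(x)\notin f(S)$, then
\begin{equation}\label{side}
\deg(f,S,\hat f(x))\neq0\iff x\in B.
\end{equation}
\end{lemma}

\begin{proof}
First let $x\in G\setminus S$ and $f(x)\notin f(S)$. By (D1) there is $k$ such that $\deg(f,S,f(x))=\deg(f_k,S,f_k(x))$, and by (D3) this number is nonzero exactly when $x\in B$. So \eqref{side} holds on $G$ with $f$ in place of $\hat f$.

By (D2) it follows that $f(G\cap B)\subset\conv f(S)$, so $f|_G$ is bounded near every point of $\Omega$. Hence for each $x\in\Omega$ we can choose $x_j\in G$ with $x_j\to x$ such that $f(x_j)$ converges, and we let $\hat f(x)$ be the limit. If $x$ is a Lebesgue point, we can and do choose the $x_j$ so that the limit is $f(x)$. Then $\hat f$ is a precise representative by (S1).

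Now let $B$ and $x$ be as in the statement. For large $j$ the point $x_j$ lies on the same side of $S$ as $x$, we have $f(x_j)\notin f(S)$, and $\deg(f,S,f(x_j))=\deg(f,S,\hat f(x))$ by (D1). Thus \eqref{side} follows from the first step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}\,\textup{(a)}]
By Lemma~\ref{good} there are countably many good balls $B_i$ which form a base for the topology of $\Omega$. Put $N_1=\bigcup_if(\partial B_i)$. Suppose that $\hat f(x)=\hat f(x')=y\notin N_1$ with $x\neq x'$, and choose $i$ with $x\in B_i$ and $x'\notin\overline{B_i}$. By \eqref{side} the number $\deg(f,\partial B_i,y)$ is both nonzero and zero, a contradiction.

It remains to show that $\cH^{n-1}(f(S))<\infty$ for the boundary $S$ of a good ball of radius $r$. For small $\rho$, cover $S$ by at most $c(r/\rho)^{n-1}$ caps $\Delta$ of radius $\rho$ with bounded overlap. Since $p\geq n-1$, every $d\geq0$ satisfies $d^{n-1}\leq\rho^{n-1}+\rho^{n-1-p}d^p$. So (S4) gives
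$$
\sum_\Delta(\diam f(\Delta))^{n-1}\leq c\,r^{n-1}+c\int_S|Df|^p\,d\cH^{n-1}.
$$
The right-hand side does not depend on $\rho$, and $\max_\Delta\diam f(\Delta)\to0$ as $\rho\to0$ because $f|_S$ is uniformly continuous. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}\,\textup{(a)}]
Let $x\in\Omega$. For every $r\notin N_x$, \eqref{side} and (D2) give
$$
\hat f(x)\in E(f,B(x,r))\subset\conv f(S(x,r)).
$$
Hence $\hat f(x)\in f^T(x)$, and by (S4)
$$
(\diam f^T(x))^p\leq c\,r^{p-n+1}\int_{S(x,r)}|Df|^p\,d\cH^{n-1}.
$$
Averaging over $r\in(0,\rho)$ and using $p\geq n-1$, we obtain
$$
(\diam f^T(x))^p\leq c\,\rho^{p-n}\int_{B(x,\rho)}|Df|^p.
$$
Let $N_2$ be the exceptional set in (S2). Letting $\rho\to0$ we get $f^T(x)=\{\hat f(x)\}$ for all $x\notin N_2$.

Finally, suppose that $J_f>0$ a.e. Since $|N_1|=0$, the set $\hat f^{-1}(N_1)$ is null by (S3), and $\hat f$ is one-to-one outside it by Theorem~\ref{first}\,(a). For any representative $f$ we can thus take $N_3=\hat f^{-1}(N_1)\cup\{f\neq\hat f\}$.
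\end{proof}

\end{document}
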